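\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bS{{\mathbb S}}
\def\Qb{\bar{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gm{{\mathfrak m}}
\def\Sp{{\rm Spec}\,}
\def\THH{{\rm THH}}
\def\HH{{\rm HH}}
\def\Fr{{\rm Fr}}

\title{$\F_1$ from Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes, Consani and Marcolli showed that the Bost--Connes endomotive is the tower of extensions of the ``field with one element'' and that its endomorphisms lift the Frobenius. We prove the converse: it is the only unramified endomotive over $\Z$, of degree $n$ at level $n$, whose endomorphisms lift the Frobenius. The classification extends to all multiplicative degrees. Among flat endomotives of degree $n$, allowing ramification adds exactly two solutions. We also show that the noncommutative integral Bost--Connes algebra does not descend to the sphere spectrum at any prime.
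\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The idea of a geometry over a ``field with one element'' goes back to Tits. Many of its realizations, in particular that of Soul\'e \cite{Soule}, share the formula
\begin{equation}\label{basic}
\F_{1^n}\otimes_{\F_1}\Z=\Z[T]/(T^n-1).
\end{equation}
Connes, Consani and Marcolli proved in \cite[Proposition 6.1, Theorem 6.2]{Fun} that the endomotive of the Bost--Connes system \cite{BC} (the BC-endomotive) has two properties: a) its abelian part is the tower \eqref{basic}, and b) its endomorphism $\sigma_p$ reduces modulo $p$ to the Frobenius correspondence. They deduce b) from a).

Property b) is the definition of descent to $\F_1$ proposed by Borger \cite{Borger}, and Marcolli \cite{Mar} placed the BC-endomotive in that framework. Yalkinoglu \cite{Yal} has constructed integral models with Frobenius lifts for the BC-systems of all number fields. These are existence results. In the opposite direction, Borger and de Smit \cite{BdS} proved that a reduced finite flat ring with commuting Frobenius lifts embeds in a power of some ring \eqref{basic}. This is our main tool, but it does not identify the ring, since every finite set with a continuous action of the monoid $\hat\Z$ occurs as a set of geometric points. Clauwens \cite{Cl} showed that the affine line carries only two commuting families of Frobenius lifts.

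Our main result (Theorem \ref{main}) is that b) implies a). An endomotive over $\Z$ which is reduced in characteristic zero, has degree $n$ at level $n$, and satisfies b) is isomorphic over $\Z$ to the tower \eqref{basic}. We assume no group law, no ambient variety and nothing about the Galois action. If the degree is an arbitrary completely multiplicative function of $n$, one gets a product of primary parts of the same tower. If nilpotents are allowed and the transition maps are flat, there are exactly three solutions of degree $n$:
\[
\Z[T]/(T^n-1),\qquad \Z[x]/(C_n(x)-2),\qquad \Z[x]/(x^n),
\]
where $C_n(T+T^{-1})=T^n+T^{-n}$.

In \S\ref{endo} we define endomotives over $\Z$ and recall the results of \cite{BdS}. In \S\ref{local} we study them at a prime $p$. The levels $p^k$ fill out a formal polydisc, and through each of their points passes a curve parametrized by the formal multiplicative group. This forces the Jacobian of the Frobenius lift to be as little divisible by $p$ as possible. In one variable such statements belong to the circle of Lubin's conjecture \cite{Lubin}, see \cite{Berger,Specter,Deb}; those results are not used here. In \S\ref{global} we put the primes together and recover $\F_{1^\infty}$.

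In \S\ref{ram} we allow ramification over the base point, as suggested in \cite[\S5.4]{Fun}, and obtain the three solutions above. This is the analogue for endomotives of Clauwens' theorem. We treat the ramified case only in degree $n$.

The model over $\F_1$ of \cite{Fun} involves the abelian part and the $\sigma_n$, but not the crossed product $\cA_\Z$. In \S\ref{sphere} we settle the descent of this algebra to the sphere spectrum, the absolute base advocated in \cite{Essay}. There is an associative ring spectrum with homology in degrees $0$ and $-1$ and with $H_0=\cA_\Z$. There is none with homology in degree $0$ alone, even after localization at one prime. The lifts to spectra of Manin and Marcolli \cite{MM} are of a different kind, since they lift the operators to Grothendieck rings which map to $\Z[\Q/\Z]$. Finally, \S\ref{final} collects the results and discusses the hypotheses.

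\section{Endomotives over $\Z$ and their endomorphisms}\label{endo}

\subsection{Geometric description}

In \cite{CCM} and \cite[\S2.2]{Fun} an endomotive is obtained from a pointed variety with commuting finite self-maps by taking the fibres over the base point. We keep only these fibres. Let $\N$ be the multiplicative monoid of positive integers.

\begin{defn}\label{defendo}
An endomotive over $\Z$ consists of schemes $X_n=\Sp A_n$ ($n\in\N$), finite and flat over $\Z$, with $X_1=\Sp\Z$, a transitive system of closed immersions $X_n\subset X_N$ for $n|N$, and compatible actions $m\mapsto\psi_m$ of $\N$ on the $X_N$, such that
\begin{equation}\label{fibre}
X_n=\psi_n^{-1}(X_1)\quad\text{as closed subschemes of }X_N,\quad\forall\, n|N.
\end{equation}
\end{defn}

We write $Y=\bigcup X_n$, $X_{p^\infty}=\bigcup_kX_{p^k}$, and $y_0$ for the point $X_1$. By \eqref{fibre} one has $\psi_m^{-1}(X_n)=X_{nm}$. The maps $\psi_m:X_{nm}\to X_n$ make the $A_n$ an inductive system. Its limit is the abelian part of the endomotive, with endomorphisms $\sigma_m=\psi_m^*$. We call the endomotive\smallskip

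$\bullet$ {\em Frobenius} if $\sigma_p(a)\equiv a^p$ modulo $pA_n$ for all $n$, all $a\in A_n$ and all primes $p$;

$\bullet$ {\em multiplicative} if $\deg X_{nm}=\deg X_n\,\deg X_m$ for all $n,m$;

$\bullet$ {\em unramified} if all $A_n\otimes\Q$ are reduced, as is required in \cite{CCM};

$\bullet$ {\em flat} if each $\psi_m:X_{nm}\to X_n$ is locally free of rank $\deg X_m$.\smallskip

\noindent It has {\em degree $n$} if $\deg X_n=n$ for all $n$. The second and third conditions depend only on the fibre over $\Q$.

Let $\mu^{(n)}=\Sp\Z[T]/(T^n-1)$ and $U_n=\mu^{(n)}(\Qb)$. Any family of integers $d_p\geq0$ gives an endomotive with all four properties:
\begin{equation}\label{standard}
X_n=\prod_{p^k\| n}\big(\mu^{(p^k)}\big)^{d_p},\qquad \psi_m(t)=t^m.
\end{equation}
When all $d_p=1$ this is the integral BC-endomotive, with abelian part $\Z[\Q/\Z]$. The affine line gives two ramified flat Frobenius endomotives of degree $n$:
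\begin{align}
A_n&=\Z[x]/(C_n(x)-2),& \sigma_m(x)&=C_m(x),\label{cheb}\\
A_n&=\Z[x]/(x^n),& \sigma_m(x)&=x^m.\label{nil}
\end{align}

\subsection{The action of $\hat\Z$}

We use \cite[Theorems 0.1 and 0.2]{BdS} in the following form.

\begin{thm}[Borger--de Smit]\label{bds}
Let $Z$ be a reduced scheme, finite and flat over $\Z$, with an action of $\N$ in which each $\psi_p$ lifts the Frobenius.
\begin{enumerate}
\item[(a)] There is an integer $N$, called a period, such that $\psi_m$ depends only on $m$ modulo $N$. Thus the multiplicative monoid $\hat\Z$ acts on $Z$. The Galois group of $\Q$ acts on $Z(\Qb)$ through this action and the cyclotomic character.
\item[(b)] If $N$ is a period, $\zeta$ generates $U_N$ and $z\in Z(\Qb)$, there is a morphism $\mu^{(N)}\to Z$ sending $\zeta^m$ to $\psi_m(z)$ for all $m$.
\end{enumerate}
\end{thm}

In (b) the morphism exists over $\Q$ by (a). It is integral because $\Z[T]/(T^N-1)$ contains every $\Lambda$-order of $\Q[T]/(T^N-1)$, which is the second cited theorem.

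\begin{lem}\label{etale}
If moreover $\ell$ is a prime and $\psi_\ell$ permutes $Z(\Qb)$, then $Z$ is \'etale over $\Z_\ell$ and its least period is prime to $\ell$.
\end{lem}

\proof The map $\psi_\ell$ is an automorphism of finite order of $Z$, so the Frobenius of $Z\otimes\F_\ell$ is bijective and this scheme is reduced. If $\ell^sN'$ is a period and $a\equiv b$ modulo $N'$, then $\psi_\ell^s\psi_a=\psi_\ell^s\psi_b$, whence $\psi_a=\psi_b$.
\endproof

For a Frobenius endomotive these statements apply to the reduced schemes $X_n^{\rm red}$. In particular $\hat\Z$ acts on $Y(\Qb)$, preserving each level.

\section{The endomotive at a prime $p$}\label{local}

In this section the endomotive is Frobenius and multiplicative. We fix a prime $p$, an embedding $\Qb\subset\C_p$, and generators $\zeta_k$ of $U_{p^k}$ with $\zeta_{k+1}^p=\zeta_k$. Let $W\subset\C_p$ be the ring of Witt vectors of $\bar\F_p$, with Frobenius $\Fr$, and let $v$ be the valuation with $v(p)=1$. We shall often use that a non-zero series in $W[[T-1]]$ has only finitely many zeros in the disc $v(T-1)>0$.

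\subsection{The formal polydisc}

For $q=p^k$ and an ideal $\gm$ of an $\F_p$-algebra, let $\gm^{[q]}$ be the ideal generated by the $q$-th powers of its elements. Kunz \cite[Theorems 2.1 and 3.3]{Kunz} proved that for a Noetherian local $\F_p$-algebra $(R,\gm)$ of dimension $d$ the following are equivalent: $R$ is regular; its Frobenius is flat; $R/\gm^{[q]}$ has length $q^d$ for all $q$.

\begin{prop}\label{disc}
Let $B_k=A_{p^k}\otimes\Z_p$ and let $\cO=\varprojlim B_k$ under restriction. Then $\cO\simeq\Z_p[[x_1,\dots,x_d]]$, with $y_0$ at the origin, and $\deg X_p=p^d$. The map $\psi_p$ is given by series $f=(f_1,\dots,f_d)$ with $f_i\equiv x_i^p$ modulo $p$, and $B_k$ is the quotient of $\cO$ by the components of the iterate $f^k$.
\end{prop}

\proof Let $\gm_k$ be the augmentation ideal of $\bar B_k=B_k/pB_k$. By \eqref{fibre} and the Frobenius condition, $\bar B_j=\bar B_k/\gm_k^{[p^j]}$ for $j\leq k$. Hence $\gm_k$ is nilpotent and $\gm_k/\gm_k^2$ does not depend on $k\geq1$. It follows that $\bar\cO=\varprojlim\bar B_k$ is a complete Noetherian local ring, with $\bar\cO/\gm^{[p^k]}=\bar B_k$.

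Let $d$ be its dimension and $r$ the number of generators of $\gm$. Since $\gm^{rq}\subset\gm^{[q]}\subset\gm^q$, the length $(\deg X_p)^k$ of $\bar B_k$ lies between two constant multiples of $p^{dk}$. So it equals $p^{dk}$, and Kunz's theorem gives $\bar\cO\simeq\F_p[[x_1,\dots,x_d]]$. The ring $\cO$ is torsion free and $p$-adically complete, with $\cO/p=\bar\cO$, so it suffices to lift the $x_i$ to its augmentation ideal. The last assertion is \eqref{fibre}.
\endproof

In particular $f$ is finite and flat, and it maps $X_{p^{k+1}}(\Qb)$ onto $X_{p^k}(\Qb)$. The next two propositions are trivial if $d=0$, so we take $d\geq1$.

\subsection{Cyclotomic curves}

Suppose that $X_{p^\infty}(\Qb)$ is {\em dense}, meaning that no non-zero element of $\cO$ vanishes on it. By compactness $\cO=\varprojlim(A_{p^k}^{\rm red}\otimes\Z_p)$, so $\hat\Z$ acts continuously on $\cO$. For $a\in\Z_p$ we denote by $[a]$ the action of the element of $\hat\Z$ with component $a$ at $p$ and $1$ elsewhere. The maps $[p]$ and $f$ differ by an element of $\hat\Z^*$.

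\begin{prop}\label{curves}
Assume that $X_{p^\infty}(\Qb)$ is dense. For every $z\in X_{p^\infty}(\Qb)$ there is $h\in W[[T-1]]^d$ such that $h(1)=0$, $z\in h(U_{p^\infty})\subset X_{p^\infty}(\Qb)$, and
\begin{equation}\label{equiv}
h(T^a)=[a]\,h(T),\qquad\forall\,a\in\Z_p.
\end{equation}
\end{prop}

\proof We first bound the periods, by an estimate of the kind used in \cite{BR}. Choose $c_0\geq2$ such that $1+p^{c_0}\Z_p$ acts trivially on $\bar\cO/\gm^2$. If $\gamma$ belongs to this group, the linear operator $[\gamma]^*-1$ maps $\gm^i$ into $\gm^{i+1}$. Hence
\[
[\gamma^{p^j}]^*-1=([\gamma]^*-1)^{p^j}
\]
maps $\bar\cO$ into $\gm^{p^j}$, which lies in $\gm^{[p^k]}$ as soon as $p^j\geq dp^k$. An automorphism of finite order of the lattice $A_{p^k}^{\rm red}$ which is trivial modulo $p$ has order dividing $p$. Thus there is $c$, independent of $k$, such that $1+p^{k+c}\Z_p$ acts trivially on $X_{p^k}(\Qb)$.

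The action of $[a]$ on $X_{p^k}(\Qb)$ then depends only on $a$ modulo $p^{k+c}$. Indeed it is constant if $v(a)\geq k$. If $v(a)=i<k$, it maps into $X_{p^{k-i}}(\Qb)$, where $1+p^{k-i+c}\Z_p$ acts trivially. So $X_{p^k}^{\rm red}$ has a period $p^{k+c}N_k$ with $p\nmid N_k$.

Choose points $z_k\in X_{p^k}(\Qb)$ with $[p]z_{k+1}=z_k$, one of which is $z$. Theorem \ref{bds} (b) gives morphisms $\mu^{(p^{k+c})}\times\mu^{(N_k)}\to X_{p^k}$. Fixing the second coordinate at a primitive root, which lies in $W$, we get $W$-morphisms
\[
h_k:\mu^{(p^{k+c})}\to X_{p^k},\qquad h_k(\zeta_{k+c}^a)=[a]z_k .
\]
The restriction of $h_{k+1}$ to $\mu^{(p^{k+c})}$ is $h_k$, as one checks on geometric points. Since $\varprojlim W[T]/(T^{p^j}-1)=W[[T-1]]$, the $h_k$ define $h$. Equation \eqref{equiv} holds on $U_{p^\infty}$, hence identically.
\endproof

\subsection{The Jacobian of the Frobenius}

Write $f_i=x_i^p+pg_i$ and put
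\[
J=p^{-d}\det(\partial f_i/\partial x_j)\in\cO .
\]

\begin{prop}\label{jac}
If $A_{p^k}\otimes\Q$ is reduced for all $k$, then $J$ is a unit.
\end{prop}

\proof The form $J\,dx_1\wedge\dots\wedge dx_d=\bigwedge_i(x_i^{p-1}dx_i+dg_i)$ differs from $\bigwedge_ix_i^{p-1}dx_i$ by an exact form. The coefficient of $(x_1\cdots x_d)^{p-1}$ in an exact form is divisible by $p$. Hence
\begin{equation}\label{nonzero}
J\not\equiv0\mod p .
\end{equation}
The Jacobian of $f^k$ is $J_k=p^{dk}\prod_{i<k}J\circ f^i$. By hypothesis it does not vanish on $X_{p^k}(\Qb)$, so $J$ has no zero on $X_{p^\infty}(\Qb)$. The hypothesis also makes this set dense.

Let $h$ be as in Proposition \ref{curves}. For $a\in\Z_p^*$ the automorphism $[a]$ commutes with $f$, so by the chain rule $J\circ[a]$ is a unit multiple of $J$. The finite set of zeros of $J\circ h$ is therefore stable under $T\mapsto T^a$, and consists of roots of unity. But $J\circ h$ does not vanish on $U_{p^\infty}$. It thus has no zero, and by Weierstrass preparation it is a power of $p$ times a unit. Every $h$ passes through the origin, so with $\kappa=v(J(0))$ we obtain
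\begin{equation}\label{constant}
v(J(z))=\kappa,\qquad\forall\,z\in X_{p^\infty}(\Qb).
\end{equation}

We now compute the length of $B_k/JB_k$ in two ways, as one does for the Iwasawa $\mu$-invariant \cite{CuMo}. Multiplication by $J$ on $B_k$ has determinant $\prod_zJ(z)$, so the length is $\kappa p^{dk}$.

On the other hand, this $\Z_p$-module is generated by at most $\dim_{\F_p}\bar\cO/(J,\gm^{dp^k})$ elements, which is $O(p^{(d-1)k})$ by \eqref{nonzero}. By a theorem of Tate \cite[Appendix]{MR}, the dual ${\rm Hom}(B_k,\Z_p)$ of the complete intersection $B_k$ is free of rank one over $B_k$, and the trace is $J_k$ times a generator. Hence $J_k\tilde B_k\subset B_k$, where $\tilde B_k$ is the normalization. By \eqref{constant}, $p^{k(d+\kappa)+\kappa}/(JJ_k)$ lies in $\tilde B_k$, so $p^{k(d+\kappa)+\kappa}$ kills $B_k/JB_k$. We get $\kappa p^{dk}=O(kp^{(d-1)k})$, and $\kappa=0$.
\endproof

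\subsection{Multiplicative coordinates}

The following is a standard variant of the lemma of Lubin and Tate \cite{LT}; see also \cite[\S2]{CNY}.

\begin{lem}\label{coord}
Let $\phi$ be a $\Fr$-linear Frobenius lift of $W[[x_1,\dots,x_d]]$ preserving $\ga=(x_1,\dots,x_d)$, such that $\phi/p$ is bijective on $\ga/\ga^2$. Then $L=\{u\in1+\ga\,|\,\phi(u)=u^p\}$ is a free $\Z_p$-module of rank $d$. For any basis $(q_i)$ of $L$ the $q_i-1$ form a system of coordinates.
\end{lem}

\proof Since $\bar\F_p$ is algebraically closed, the vectors of $\ga/\ga^2$ fixed by $\phi/p$ form a $\Z_p$-lattice $L_0$ with $W\otimes L_0=\ga/\ga^2$. Put $\delta(u)=(\phi(u)-u^p)/p$. For $u\in1+\ga$ and $b\in\ga^n$ one has
\[
\delta(u+b)\equiv\delta(u)+(\phi/p-1)b\mod\ga^{n+1}.
\]
For $n=1$ this shows that $\delta(u)\in\ga^2$ if and only if $u-1$ lies in $L_0$ modulo $\ga^2$. For $n\geq2$ the map $\phi/p$ is divisible by $p$ on $\ga^n/\ga^{n+1}$, so $\phi/p-1$ is bijective there. By successive approximation, $u\mapsto u-1$ is an isomorphism $L\to L_0$.
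\endproof

\section{Recovering $\F_{1^\infty}$}\label{global}

\begin{prop}\label{unram}
A multiplicative Frobenius endomotive such that $A_{p^k}\otimes\Q$ is reduced for every prime power $p^k$ is isomorphic to \eqref{standard}, with $p^{d_p}=\deg X_p$.
\end{prop}

\proof 1) Fix $p$. By Proposition \ref{jac}, Lemma \ref{coord} applies to $\cO\hat\otimes W$ with $\phi=f^*\otimes\Fr$. The ideal of $X_{p^k}$ is generated by $\phi^k(\ga)$, so
\begin{equation}\label{overW}
A_{p^k}\otimes W=W[q_1,\dots,q_d]/(q_i^{p^k}-1).
\end{equation}
This identifies $X_{p^k}(\Qb)$ with the group $U_{p^k}^d$. Each $\sigma_m$ commutes with $\phi$ and preserves $\ga$, hence preserves $L$. So $\psi_m$ is a group homomorphism.

2) Let $\ell\neq p$ be a prime. The set $X_p(\Qb)\cap X_\ell(\Qb)$ is the kernel of $\psi_\ell$ on $X_p(\Qb)$, so its cardinality is a power of $p$. By symmetry it is a power of $\ell$, hence equal to $1$. Thus $\psi_\ell$ permutes $X_{p^k}(\Qb)$. By Lemma \ref{etale}, $X_{p^k}$ is \'etale away from $p$, and the Galois group acts on its points through the $p$-adic cyclotomic character.

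3) The functions $q_i:X_{p^k}(\Qb)\to U_{p^k}$ are defined over $W$, so they commute with the inertia group at $p$. This group surjects onto $\Z_p^*$, so they commute with the whole Galois group, and $q_i\in A_{p^k}\otimes\Q$. By \eqref{overW}, $A_{p^k}$ and $\Z[q_1,\dots,q_d]/(q_i^{p^k}-1)$ are two orders in the same algebra which agree at $p$. At every other prime both are \'etale, hence maximal. So they coincide.

As the $q_i$ are rational, $\sigma_p(q_i)=\phi(q_i)=q_i^p$. For $\ell\ne p$ one has $\sigma_\ell(q_i)=q_i^\ell$, because a finite \'etale $\Z_\ell$-algebra has only one Frobenius lift. This identifies $X_{p^\infty}$.

4) We show by induction on the number of primes dividing $n$ that
\[
\Psi_n=(\psi_{n/p^k})_p:X_n\to\prod_{p^k\|n}X_{p^k}
\]
is an isomorphism. Write $n=p^km$ with $k\geq1$ and $p\nmid m$, and consider the homomorphism $A_{p^k}\otimes A_m\to A_n$ defined by $(\psi_m,\psi_{p^k})$. Modulo the augmentation ideal of $A_{p^k}$ it becomes, by \eqref{fibre}, the map $\sigma_{p^k}:A_m\to A_m$, which is bijective by induction. That ideal is nilpotent modulo $p$, so the homomorphism is surjective modulo $p$. The ranks are equal, so it is bijective over $\Z_{(p)}$.

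Thus $\Psi_n$ is an isomorphism over $\Q$ and at each prime dividing $n$. At the other primes the ring of the target is a maximal order, so $\Psi_n$ is an isomorphism there too. Composing its $p$-th component with the inverse of the automorphism $\psi_{n/p^k}$ of $X_{p^k}$ gives isomorphisms compatible with all the immersions and all the $\psi_m$.
\endproof

\section{Endomotives in the ramified case}\label{ram}

In this section the endomotive is Frobenius, flat and of degree $n$. At each prime, Proposition \ref{disc} gives a disc $\cO=\Z_p[[x]]$.

\subsection{The nilpotent case}

\begin{prop}\label{nilcase}
If $X_p(\Qb)=\{y_0\}$ for some prime $p$, the endomotive is isomorphic to \eqref{nil}.
\end{prop}

\proof The augmentation ideal $I$ of $A_{p^k}$ is nilpotent. For every prime $\ell$ and large $j$, \eqref{fibre} therefore gives $X_{p^k}\otimes\F_\ell\subset X_{\ell^j}\otimes\F_\ell$. So $A_{p^k}/\ell$ is a quotient of $\F_\ell[[x]]$, and $I/I^2\otimes\F_\ell$ has dimension at most $1$. For $k\geq 1$ the group $I/I^2$ has positive rank, so it is infinite cyclic. Hence $A_{p^k}=\Z[x]/(x^{p^k})$ and $\varprojlim_kA_{p^k}=\Z[[x]]$.

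The $\psi_n$ act on this ring by commuting non-zero series. Let $c_n$ be the lowest coefficient of $\psi_n$. By \eqref{fibre}, $c_p=\pm1$. Commutation with $\psi_p$ gives $c_\ell^{p-1}=\pm1$, and then $\psi_\ell\equiv x^\ell$ modulo $\ell$ shows that the lowest term of $\psi_\ell$ is $\pm x^\ell$. Therefore $X_n$ contains $\Sp\Z[x]/(x^n)$, and equals it by degree.

After changing the sign of $x$ we have $c_2=1$, and commutation with $\psi_2$ gives $c_n=1$. For $n\geq2$ there is a unique series $u\in x+x^2\Q[[x]]$ with $u\circ\psi_n=u^n$ (the B\"ottcher coordinate), and its coefficients lie in $\Z[1/n]$. The series $(u\circ\psi_m)^{1/m}$ is another solution, so $u$ does not depend on $n$. Hence $u\in\Z[[x]]$ is the required coordinate.
\endproof

\subsection{The discs at $p$}

From now on $X_p(\Qb)\neq\{y_0\}$ for all $p$.

\begin{lem}\label{quot}
For each $p$ there are a finite subgroup $H\subset\Z_p^*$, of order $e_p$, and a series $h\in(T-1)^{e_p}\Z_p[[T-1]]^*$ such that $x\mapsto h$ identifies $\cO$ with $\Z_p[[T-1]]^H$ and $\psi_m(h(T))=h(T^m)$ for all $m\in\N$.
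\end{lem}

\proof The set $X_{p^\infty}(\Qb)$ is infinite, hence dense, and Proposition \ref{curves} gives a non-zero $h\in W[[T-1]]$. Let $e$ be its order of vanishing at $1$. If $p^s$ divides $h$ with $s\geq1$, then $p^{s+1}$ divides $[p]h=h(T^p)$, hence $h$. So $h\not\equiv0$ modulo $p$.

The zeros of $h$ form a finite set stable under all $T\mapsto T^a$, hence a group $U_{p^s}$. By \eqref{equiv}, $[p]'(0)=p^e$, so $[p]$ is invertible as a formal series over $\Q_p$. For $\zeta\in U_{p^s}$ the series $h(\zeta T)$ and $h(T)$ vanish at $1$ and have the same image under $[p]^s$, so they are equal. Taking $T^{p^s}$ as a new variable we may assume $s=0$. Then $h$ is $(T-1)^e$ times a unit. It is a finite map of degree $e$, and $h^{-1}(X_{p^k}(\Qb))=U_{p^k}$.

Let $H_k\subset(\Z/p^k)^*$ be the stabilizer of $h(\zeta_k)$. For large $k$ the fibre of $h$ through $\zeta_k$ consists of $e$ primitive roots of unity, so $H_k$ has order $e$. If $H_{k+1}\to H_k$ had a kernel for infinitely many $k$, then $h(\zeta_1T)-h(T)$ would have infinitely many zeros, contradicting $h(\zeta_1)\neq0$. So $H=\varprojlim H_k$ has order $e$ and fixes $h$. By degree and normality, $W[[h]]=W[[T-1]]^H$.

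We record a consequence. Let $g:U_{p^\infty}\to X_{p^\infty}(\Qb)$ be a map with $g(1)=y_0$ and $g(\zeta^p)=[p]g(\zeta)$. The sets of $a\in\Z_p$ with $g(\zeta_k)=h(\zeta_k^a)$ are non-empty, compact and nested. Hence
\begin{equation}\label{star}
\exists\,a\in\Z_p:\qquad g(\zeta_k)=h(\zeta_k^a)\quad\forall\,k .
\end{equation}
If $g$ is given by a series, this means $g(T)=h(T^a)$.

Taking $g=\psi_\ell\circ h$ for a prime $\ell\neq p$, we get $\psi_\ell=[a]$ on $\cO$. If $p|a$, then $X_p\subset X_\ell$ as schemes. Then $\psi_p$ is not injective on $X_\ell(\Qb)$, and the same argument at $\ell$ gives $X_\ell\subset X_p$, which is impossible by degree. So $\psi_\ell$ permutes each $X_{p^k}(\Qb)$. By Lemma \ref{etale}, $\hat\Z$ acts on $X_{p^\infty}(\Qb)$ through $\Z_p$. Thus $\psi_m=[m]$ on $\cO$, and $h$ commutes with the Galois action on $U_{p^\infty}$, so it has coefficients in $\Z_p$.
\endproof

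Thus $X_{p^k}\otimes\Z_p$ is defined by $h(T^{p^k})=0$. The multiplicity of its geometric point $h(\zeta)$ is the cardinality of the orbit $\zeta^H$. Put $\Delta={\rm Spf}(\cO\hat\otimes W)$.

\begin{lem}\label{discs}
Let $p\nmid m$ and assume that $\psi_p$ permutes $X_m(\Qb)$. The $p$-adic completion of $\bigcup_kX_{p^km}\otimes W$ is a disjoint union of formal discs $\Delta_w$ centred at the points $w\in X_m(\Qb)$. The map
\[
\pi_p=(\psi_m|_\Delta)^{-1}\circ\psi_m:\Delta_w\to\Delta
\]
has degree equal to the multiplicity $\nu$ of $w$ in $X_m\otimes\Qb$, and $\nu$ divides $e_p$. If $\nu=e_p$, one can write $\Delta_w={\rm Spf}\,W[[q-1]]$ with $\pi_p=h(q)$.
\end{lem}

\proof By Lemma \ref{etale}, $X_m(\Qb)=X_m(W)=X_m(\bar\F_p)$. Modulo $p$ the ideal of $X_{p^km}$ is $\gb^{[p^k]}$, where $\gb$ is that of $X_m$. So these schemes have the same points over $\bar\F_p$, and as in Proposition \ref{disc} the limit $\cO_w$ of their local rings at $w$ is Noetherian. By flatness of the endomotive, the Frobenius of $\cO_w/p$ is flat of rank $p$. Kunz's theorem gives $\cO_w=W[[y]]$, with $w$ at the origin.

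By \eqref{fibre} the zero scheme of $\pi_p$ is $X_m\cap\Delta_w$, which is flat of degree $\nu$ and supported on $y=0$. So $\pi_p^*x$ is $y^\nu$ times a unit. The map $\phi=\psi_p^*\otimes\Fr$ commutes with $\pi_p^*$, and $\phi(x)=p^{e_p}x+\cdots$. Hence $\phi(y)=\alpha y+\cdots$ with $\nu\,v(\alpha)=e_p$.

If $\nu=e_p$, Lemma \ref{coord} gives a coordinate $q$ with $\phi(q)=q^p$. Write $\pi_p=g(q)$, so that $g^{\Fr}(q^p)=f(g(q))$. Then $g$ maps $U_{p^\infty}$ into $X_{p^\infty}(\Qb)$. Both sets are fixed pointwise by a continuous automorphism of $\C_p$ which induces $\Fr$ on $W$, so $g^{\Fr}=g$. By \eqref{star}, $g(q)=h(q^a)$, and $a$ is a unit by degree. We replace $q$ by $q^a$.
\endproof

The maps $\pi_p$ commute with all $\psi_s$ and are compatible with enlarging $m$. The scheme $X_{\ell^2}$ has a point of multiplicity $e_\ell$, so the lemma gives $e_\ell|e_p$ for all $\ell\neq p$. Hence all $e_p$ are equal, and the case $p=2$ shows that their value is $1$ or $2$. If it is $1$, Proposition \ref{unram} applies and we have the BC-endomotive.

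\subsection{The Chebyshev case}

It remains to treat the case where $H=\{\pm1\}$ at every prime. A point of multiplicity $2$ will be called double; it has a tangent line over $\Qb$. By flatness, if $u$ and $\psi_s(u)$ are both double, the tangent map $d\psi_s$ at $u$ is bijective. We say that $u\in X_n(\Qb)$ has {\em exact level} $n$ if it lies in no $X_{n/p}$.

\begin{lem}\label{points}
\begin{enumerate}
\item[(a)] For $\ell\nmid n$ the map $\psi_\ell$ permutes $X_n(\Qb)$. The points of $X_n(\Qb)$ which lie in $X_2$ are simple, and the others are double. There are points of exact level $n$.
\item[(b)] Let $u$ have exact level $n$. Then $s\mapsto\psi_s(u)$ induces a bijection from $(\Z/n\Z)/\pm1$ onto $X_n(\Qb)$. If $s\equiv\eta t$ modulo $n$, with $\eta=\pm1$, and $\psi_s(u)$ is double, then on the tangent line at $u$
\begin{equation}\label{tangent}
s^{-1}d\psi_s=\eta\,t^{-1}d\psi_t .
\end{equation}
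\end{enumerate}
\end{lem}

\proof (a) We use induction on the number of prime factors. Let $n=p^km$ with $k\geq1$ and $p\nmid m$. Lemma \ref{discs} applies, and $X_n\cap\Delta_w=\pi_p^{-1}(X_{p^k})$. If $w$ is double, this is the scheme $(q^{p^k}-1)^2=0$, all of whose points are double. If $w$ is simple, it is a copy of $X_{p^k}$. Its only simple point is then $w$ when $p$ is odd; when $p=2$ one has $w=y_0$ and its simple points are those of $X_2$.

For $\ell\nmid n$ the map $\psi_\ell$ permutes the centres $w$ and preserves their multiplicities. It covers an automorphism of $\Delta$, so it has degree $1$ on each disc and permutes $X_n(\Qb)$. Finally take $w$ of exact level $m$ and $u\in\Delta_w$ with $\pi_p(u)=h(\zeta_k)$. Then $\psi_{p^k}(u)=\psi_{p^k}(w)$, and $u$ has exact level $n$.

(b) Suppose $\psi_s(u)=\psi_t(u)$. Applying $\pi_p$ for $p^k\|n$ gives $s\equiv\eta_pt$ modulo $p^k$, with $\eta_p=\pm1$. If $\psi_s\pi_p(u)$ is simple, both signs are possible. If it is double, $\pi_p$ is bijective on the tangent lines at $u$ and $\psi_s(u)$, and the formula $\psi_s(h(T))=h(T^s)$ gives $s^{-1}d\psi_s=\eta_pt^{-1}d\psi_t$ at $u$. So these signs do not depend on $p$, and $s\equiv\pm t$ modulo $n$.

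The orbit of $u$ therefore maps onto $(\Z/n\Z)/\pm1$. By (a) this set and $X_n(\Qb)$ both have $\lfloor n/2\rfloor+1$ elements, which gives the bijection. If $\psi_s(u)$ is double, then $n\nmid2s$, so some $\psi_s\pi_p(u)$ is double and \eqref{tangent} follows.
\endproof

\begin{prop}\label{chebcase}
The endomotive is isomorphic to \eqref{cheb}.
\end{prop}

\proof Let $Y'$ be the endomotive \eqref{cheb}. Over $\Qb$ it is the quotient by $T\mapsto T^{-1}$ of the union of the schemes $T=\zeta(1+\epsilon)$, $\epsilon^2=0$, where $\zeta$ runs over all roots of unity. We construct an isomorphism over $\Q$ and one over each $\Z_p$, and then make them agree.

1) Choose generators $\xi_n$ of $U_n$ with $\xi_{nm}^m=\xi_n$. By compactness there are points $u_n$ of exact level $n$ with $\psi_m(u_{nm})=u_n$. Put $\beta(\xi_n^s)=\psi_s(u_n)$. By Lemma \ref{points} and Theorem \ref{bds}, this defines a bijection $Y'(\Qb)\to Y(\Qb)$ compatible with the $\psi_s$ and the Galois action.

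Consider the families of tangent vectors $\theta(\zeta)$ at $\beta(\zeta)$, for $\zeta\neq\pm1$, such that
\begin{equation}\label{family}
\theta(\zeta^{-1})=-\theta(\zeta),\qquad d\psi_s\,\theta(\zeta)=s\,\theta(\zeta^s)\quad\text{if }\zeta^s\neq\pm1 .
\end{equation}
A non-zero family exists: choose the $\theta(\xi_n)$ compatibly along $n=3!,4!,\dots$ and use \eqref{tangent}. A family is determined by one of its values, since any two roots of unity are powers of a third. The families thus form a line over $\Qb$ with a continuous semilinear Galois action, and by Hilbert's Theorem 90 there is a non-zero invariant one. Sending $\partial/\partial\epsilon$ to $\theta(\zeta)$ extends $\beta$ to an isomorphism $\beta:Y'\otimes\Q\to Y\otimes\Q$ commuting with the $\psi_s$.

2) Fix $p$. Let $\omega$ be a root of unity of order $m$ prime to $p$, and $w=\beta(\omega)$. The points $\beta(\omega\zeta)$, $\zeta\in U_{p^\infty}$, lie in $\Delta_w$.

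Suppose $m\geq3$. For $s\equiv1$ modulo $m$ the map $\psi_s$ preserves $\Delta_w$ and commutes with $\pi_p=h(q)$, so it acts by $q\mapsto q^{\pm s}$. The sign is $+$ by \eqref{family}. Thus $\zeta\mapsto q(\beta(\omega\zeta))$ is an injective self-map of $U_{p^\infty}$ commuting with all powers. It is therefore $\zeta\mapsto\zeta^a$ with $a\in\Z_p^*$. If $m\leq2$, then $\pi_p$ is an isomorphism on $\Delta_w$, and \eqref{star} gives in the same way $\pi_p\beta(\omega\zeta)=h(\zeta^a)$ with $a\in\Z_p^*$.

The corresponding disc of $Y'$ has ring $W[[T/\omega-1]]$ in the first case, and the subring of invariants under inversion in the second. So the bijection $\beta$ on points extends to an isomorphism of discs. The extension is unique, since each disc contains infinitely many points. It therefore commutes with the $\psi_s$ and with $\Fr$, and defines an isomorphism $\beta_p:Y'\otimes\Z_p\to Y\otimes\Z_p$.

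3) The automorphism $\beta_p^{-1}\beta$ of $Y'\otimes\Q_p$ fixes all points and commutes with the $\psi_s$. So it is $\zeta(1+\epsilon)\mapsto\zeta(1+c_p\epsilon)$ for a constant $c_p\in\Q_p^*$. For almost all $p$ the map $\beta$ is an isomorphism over $\Z_p$ at level $3$, and then $c_p$ is a unit. Rescaling $\theta$ by a rational number, we may assume $c=(c_p)\in\hat\Z^*$.

Let $\tau$ be the automorphism $\zeta(1+\epsilon)\mapsto\zeta^c(1+\epsilon)$ of $Y'\otimes\Q$. Then $\beta_p^{-1}\beta\tau$ is $\zeta(1+\epsilon)\mapsto\zeta^c(1+c_p\epsilon)$. This is the $p$-adic limit of $\psi_s$ as $s\to c$ in $\hat\Z$, and its inverse is the limit as $s\to c^{-1}$. Both are thus defined over $\Z_p$. Hence $\beta\tau$ is an isomorphism over every $\Z_p$, and so over $\Z$.
\endproof

\section{The BC-algebra over the sphere}\label{sphere}

The integral BC-algebra $\cA_\Z$ is generated by $\Z[\Q/\Z]$, with basis $e(r)$, and by elements $\tilde\mu_n,\mu_n^*$ which are multiplicative in $n$. We use the following facts from \cite[\S4.4]{Fun}. For $x\in\Z[\Q/\Z]$ one has
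\begin{equation}\label{rel}
\tilde\mu_nx\mu_n^*=\tilde\rho_n(x),\quad \mu_n^*x=\sigma_n(x)\mu_n^*,\quad x\tilde\mu_n=\tilde\mu_n\sigma_n(x),\quad\mu_n^*\tilde\mu_n=n,
\end{equation}
where $\tilde\rho_n(e(r))=\sum_{ns=r}e(s)$. The monomials $\tilde\mu_ae(r)\mu_b^*$ with $(a,b)=1$ form a basis, and giving them degree $a/b$ defines a grading.

Let $\bS$ be the sphere spectrum. A {\em model over $\bS$} of a ring $R$ is an associative (that is, $E_1$) ring spectrum whose integral homology is the ring $R$, concentrated in degree $0$. Every monoid ring has one. In particular $\bS[\Q/\Z]$, with its maps $\sigma_n$, is a model of the abelian part.

\subsection{The Hecke algebra}

The whole algebra can be realized if one more degree is allowed. The construction is that of a derived Hecke algebra, as in \cite{Ven}.

\begin{prop}\label{hecke}
There is an associative ring spectrum $\cH$, with a ring map $\bS[\Q/\Z]\to\cH$, whose homology is concentrated in degrees $0$ and $-1$ and satisfies $H_0(\cH)\simeq\cA_\Z$.
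\end{prop}

\proof Let $\Gamma=\Q\rtimes\Q_+^*$ and let $\Gamma_0=\Z$ be generated by $g$. Let $\cH$ be the ring spectrum of $\bS[\Gamma]$-linear endomorphisms of $\bS[\Gamma/\Gamma_0]$. The group $\Q/\Z$ acts by right translations, which gives the ring map. As a spectrum, $\cH$ is the fibre of $g-1$ on $\bS[\Gamma/\Gamma_0]$. So its homology lies in degrees $0$ and $-1$, and $H_0(\cH)={\rm End}_\Gamma\,\Z[\Gamma/\Gamma_0]$. Up to passing to the opposite ring this is the integral Hecke algebra, which is $\cA_\Z$ by \cite[\S4.5]{Fun}.
\endproof

\subsection{The obstruction at $p$}

The use of topological Hochschild homology to exclude models over $\bS$ goes back to the case of $\Z[i]$ in \cite{SVW}. We need three known results.\smallskip

$\bullet$ In positive degrees, $\THH_{2i-1}(\Z)=\Z/i$ and $\THH_{2i}(\Z)=0$ (B\"okstedt; see \cite{LM}).

$\bullet$ For a perfectoid ring $R$, $\pi_*\THH(R;\Z_p)$ is a polynomial ring over $R$ on a class of degree $2$ \cite[Theorem 6.1]{BMS}.

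$\bullet$ $\THH$ is Morita invariant and takes exact sequences of categories of perfect complexes to cofibre sequences \cite{BM}.\smallskip

Let $\lambda$ generate $\THH_{2p-1}(\Z)=\Z/p$. For any ring $R$, multiplication by $\lambda$ is a natural map from $\HH_0(R)=R/[R,R]$ to $\THH_{2p-1}(R)$.

\begin{lem}\label{test}
Suppose that $R$ has a model over $\bS$, and let $x\in\HH_0(R)$. If $\lambda x$ is divisible by $p$, so is $x$.
\end{lem}

\proof Let $\cB$ be a model. Then $R\simeq\Z\otimes_\bS\cB$, so as modules over $\THH(\Z)$
\[
\THH(R)\simeq\THH(\Z)\otimes_\bS\THH(\cB)\simeq\THH(\Z)\otimes_\Z\HH(R).
\]
As a $\Z$-module, $\THH(\Z)$ is the sum of its shifted homotopy groups. Projection on the summand in degree $2p-1$ gives a homomorphism $\THH_{2p-1}(R)\to\HH_0(R)/p$ which sends $\lambda x$ to the class of $x$.
\endproof

Let $S=\Z[\Q_p/\Z_p]\subset\cA_\Z$. By \eqref{rel} the matrices
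\[
\cM=\begin{pmatrix}S&\tilde\mu_pS\\ S\mu_p^*&S\end{pmatrix}
\]
form a subring of $M_2(\cA_\Z)$.

\begin{lem}\label{divisible}
For $a\in S$ let $x_a\in\HH_0(\cM)$ be the class of ${\rm diag}(a,-\sigma_p(a))$. Then $\lambda x_a$ is divisible by $p$.
\end{lem}

\proof Let $\varepsilon={\rm diag}(0,1)$, so that $\varepsilon\cM\varepsilon=S$. The right $S$-module $\cM\varepsilon$ is free of rank $2$. The multiplication $\cM\varepsilon\otimes_S\varepsilon\cM\to\cM$ is bijective on three entries, and on the upper left entry it is the injective map $\tilde\rho_p$. So $\cM\varepsilon\cM$ is an idempotent ideal, projective as a right module, with quotient
\[
O=S/\tilde\rho_p(S)=S/(\tilde\rho_p(1))=\Z[\zeta_1,\zeta_2,\dots].
\]
It follows that $O\otimes^L_\cM O=O$, and the perfect complexes over $S$, $\cM$ and $O$ form an exact sequence of categories. We get a cofibre sequence
\[
\THH(S)\to\THH(\cM)\to\THH(O).
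\]
By \eqref{rel} and $\sigma_p\tilde\rho_p=p$, the formula
\[
\begin{pmatrix}a&\tilde\mu_pb\\ c\mu_p^*&d\end{pmatrix}\mapsto\begin{pmatrix}\sigma_p(a)&pb\\ c&d\end{pmatrix}
\]
defines a ring homomorphism $\cM\to M_2(S)$, which is the identity on $\varepsilon\cM\varepsilon$. By Morita invariance it splits the sequence. The two ring homomorphisms therefore give
\[
\THH_{2p-1}(\cM)\simeq\THH_{2p-1}(M_2(S))\oplus\THH_{2p-1}(O).
\]
The image of $x_a$ in $\HH_0(M_2(S))$ is zero, so $\lambda x_a$ lies in the second summand. The $p$-adic completion of $O$ is perfectoid and torsion free, so $\THH(O)/p$ has no homotopy in odd degrees. Hence that summand is $p$-divisible.
\endproof

\begin{prop}\label{nolift}
For every prime $p$, the ring $\cA_\Z\otimes\Z_{(p)}$ has no model over $\bS$.
\end{prop}

\proof Define an additive map $t:\cA_\Z\to\F_p$ as follows. It vanishes in degrees other than $1$. On $e(r)$ it is $1$ if $p^2$ exactly divides the order of $r$, and $0$ otherwise.

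We claim that $t$ is a trace. It suffices to test commutators with the generators, and by \eqref{rel} this amounts to
\[
t(\tilde\rho_\ell(e(r)))=\ell\,t(e(r))
\]
for all primes $\ell$. If $\ell\neq p$, the $\ell$ solutions of $\ell s=r$ have orders with the same $p$-part as that of $r$. If $\ell=p$, then $t$ is constant on the $p$ solutions, so both sides vanish. This proves the claim.

If $\cA_\Z\otimes\Z_{(p)}$ had a model, so would $R=M_2(\cA_\Z\otimes\Z_{(p)})$. By Lemmas \ref{divisible} and \ref{test}, the image of $x_a$ in $\HH_0(R)$ would be divisible by $p$. This would give $t(a)=t(\sigma_p(a))$ for all $a\in S$, which is false for $a=e(1/p^2)$.
\endproof

\section{The BC-endomotive from the Frobenius}\label{final}

We can now state the converse of \cite[Theorem 6.2]{Fun}, together with its extensions.

\begin{thm}\label{main}
a) An unramified multiplicative endomotive over $\Z$ is Frobenius if and only if it is one of the towers \eqref{standard}. It then has a model over $\F_1$. In particular, an unramified Frobenius endomotive of degree $n$ is isomorphic to the integral BC-endomotive,
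\[
A_n=\F_{1^n}\otimes_{\F_1}\Z,\qquad\sigma_m(T)=T^m,
\]
and the isomorphism is unique up to the symmetry group $\hat\Z^*$.\smallskip

b) Up to isomorphism there are exactly three flat Frobenius endomotives of degree $n$, ramified or not: the BC-endomotive, \eqref{cheb} and \eqref{nil}.\smallskip

c) The crossed product $\cA_\Z$ is the homology in degree $0$ of an associative ring spectrum with homology in degrees $0$ and $-1$. Neither $\cA_\Z$ nor any of its localizations $\cA_\Z\otimes\Z_{(p)}$ has a model over $\bS$.
\end{thm}

\proof For a), the towers \eqref{standard} are Frobenius, and the converse is Proposition \ref{unram}. Their rings are tensor products of rings \eqref{basic}, so they define affine varieties over $\F_1$ in the sense of \cite{Soule}, as in \cite[\S3.2 and Proposition 6.1]{Fun}. An automorphism of the BC-endomotive is determined by a bijection of the roots of unity commuting with all powers, that is, by an element of $\hat\Z^*$.

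For b), combine Proposition \ref{nilcase}, the discussion after Lemma \ref{discs}, and Proposition \ref{chebcase}. The three cases are distinct, since $X_3$ has respectively $3$, $2$ and $1$ geometric points.

Part c) follows from Propositions \ref{hecke} and \ref{nolift}, since a model of $\cA_\Z$ could be localized at $p$.
\endproof

\begin{rem}{\rm
The hypotheses in a) are all needed. Part b) shows that one cannot omit ``unramified''. Two copies of $\mu^{(n)}$ glued along the base point form an unramified Frobenius endomotive with $\deg X_n=2n-1$, so one cannot omit ``multiplicative''. Finally, let $I_n$ be the augmentation ideal of $\Z[T]/(T^n-1)$. The subrings $\Z+I_n^2$, of index $n$, are stable under $a\mapsto(\sigma_p(a)-a^p)/p$. They form a second tower with Frobenius lifts and the same fibre over $\Q$, so condition \eqref{fibre} must be imposed over $\Z$.
}\end{rem}

\end{document}
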